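# A short proof of the Dirksen–Ullrich theorem on Gelfand numbers of mixed-norm embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dirksen and Ullrich found the order of the Gelfand numbers for three families of embeddings between the spaces $\ell_p^b(\ell_q^d)$. We derive their full theorem from two short lemmas. The upper bounds come from a union bound over a finite set and a variance computation. The lower bounds come from the pigeonhole principle. The proof is self-contained. In particular, the Kashin–Garnaev–Gluskin theorem and its extension to $p<1$ are obtained as special cases.

## 1. Introduction

### The theorem

The space $\ell_p^b(\ell_q^d)$ consists of the real $b\times d$ matrices, with the (quasi-)norm
$$\|x\|_{p,q}=\Big(\sum_{i=1}^b\Big(\sum_{j=1}^d|x_{ij}|^q\Big)^{p/q}\Big)^{1/p}.$$
We write $\|x\|_r=\|x\|_{r,r}$, and $|x|$ for the Euclidean norm. The Gelfand numbers of the identity $X\to Y$ are
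$$c_m(X,Y)=\inf_{\operatorname{codim}M<m}\ \sup_{0\ne x\in M}\frac{\|x\|_Y}{\|x\|_X}.$$
Logarithms are natural. The constants in $\lesssim$, $\gtrsim$ and $\simeq$ depend only on the exponents.

**Theorem** (Dirksen and Ullrich [2, Theorem 6.1]). *Let $b,d\ge1$, $N=bd$ and $1\le m\le N$. Put*
$$D=\log(eb/m)+d,\qquad \lambda=\frac{m}{\log(eN/m)}.$$

*(i) If $0<p\le1$ and $p<q\le2$, then*
$$c_m\big(\ell_p^b(\ell_2^d),\ell_q^b(\ell_2^d)\big)\simeq\min\{1,D/m\}^{1/p-1/q}.$$
*In particular, $c_m(\ell_p^N,\ell_q^N)\simeq\min\{1,1/\lambda\}^{1/p-1/q}$.*

*(ii) If $0<q\le1$ and $q\le p\le2$, then*
$$c_m\big(\ell_p^b(\ell_q^d),\ell_p^N\big)\simeq\min\{1,b/\lambda\}^{1/q-1/p}.$$

*(iii) If $0<q\le p\le1$, then*
$$c_m\big(\ell_p^b(\ell_q^d),\ell_2^N\big)\simeq
\begin{cases}
1,&\lambda\le1,\\
\lambda^{1/2-1/p},&1\le\lambda\le b,\\
b^{1/2-1/p}(b/\lambda)^{1/q-1/2},&\lambda\ge b.
\end{cases}$$

In [2] the cases of (iii) change at $\lambda=c_{p,q}$ and $\lambda=c_{p,q}b$, for some constant $c_{p,q}$. We take $c_{p,q}=1$. Any other choice changes the formula by a bounded factor.

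We treat (ii) and (iii) together. Put
$$\kappa=\max\{1,\lambda\},\qquad \Phi=\kappa^{1/r-1/p}\min\{1,b/\kappa\}^{1/q-1/p}.$$
Both parts then say that
$$c_m\big(\ell_p^b(\ell_q^d),\ell_r^N\big)\simeq\Phi,\tag{1}$$
with $r=p$ in (ii) and $r=2$ in (iii).

### Previous proofs

In the scalar case $d=1$, the result for $p=1$ is due to Kashin [10] and to Garnaev and Gluskin [7]. Carl and Pajor [1] extended the upper bound to all operators from $\ell_1^n$ into a Hilbert space. For $p<1$, following Donoho [4], the upper bound was proved by Vybíral [16] and the lower bound by Foucart, Pajor, Rauhut and Ullrich [6].

The simplest earlier treatment of the scalar case that I know is [6]. Its upper bound uses the restricted isometry property and a decomposition into sorted blocks. Its lower bound passes through the null space property, exact sparse recovery, a combinatorial code and a packing estimate in a quotient space.

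Hinrichs, Kolleck and Vybíral [8] gave another proof of the scalar lower bound. It combines Carl's inequality for quasi-Banach spaces, entropy estimates and the upper bound. The corresponding entropy estimates for mixed norms are in [5, 13].

The only proof of the full theorem that I know is the original one [2]. Its upper bounds use Gordon's escape theorem, Gaussian concentration and a convex-hull description of block-compressible vectors. Its lower bounds extend the method of [6]. They construct a packing from three layers of codes and run a separate argument by contradiction for each of (i), (ii) and (iii).

### What is new

The contribution of this note is the proof, which has two simplifications.

1. **The upper bounds require control of a random matrix on only a finite set.** We prove the Carl–Pajor inequality (Lemma 1) by Maurey's empirical method [15]. Oliveira [14] and Lecué and Mendelson [11] used the same variance computation, starting from a bound valid for all sparse vectors. We observe that the bound is needed only on the finitely many empirical averages, and with arbitrary constant distortion. A crude Johnson–Lindenstrauss argument [9] supplies this. The proof works for any finite set of generators, so it also covers blocks.

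2. **The lower bounds require no code and no recovery argument.** Lemma 2 directly produces a suitable vector in any given subspace, and this one vector serves all exponents. Volume comparison in the range of the measurement map is a known idea [3, 6, 12]. Those arguments first select well-separated centres in order to get disjoint sets. We instead use all words over an alphabet and take a point covered many times, as in Blichfeldt's principle.

Two short auxiliary steps are borrowed and reproved. The deduction of the upper bound in (1) from the scalar case is from [2]. The dimension count at the end of Section 3 is the block form of a remark of Vybíral recorded in [6].

## 2. Upper bounds

**Lemma 1.** *Let $V$ be a set of at most $n$ points in the unit ball of a finite-dimensional Euclidean space, and let $1\le m\le n$. There is a subspace $M$ of codimension less than $m$ such that*
$$|x|^2\le C\,\frac{\log(en/m)}{m}\qquad\text{for all }x\in M\cap\operatorname{conv}V,$$
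*where $C\geq 1$ is an absolute constant.*

*Proof.* Put $L=\log(en/m)\ge1$. If $m\le L$, take the whole space. Otherwise put $h=m-1$ and $s=\lceil m/L\rceil$. Then $h\ge m/2$, $s\le m$ and $s\le2m/L$.

Let $S$ be the set of averages $(v_1+\dots+v_s)/s$ with $v_j\in V$. Repetitions are allowed, so $V\subset S$. Counting multisets gives
$$\#S\le\binom{n+s-1}{s}\le\Big(\frac{2en}{s}\Big)^s\le(2Le^L)^s\le e^{2Ls}\le e^{8h}.$$

Let $G$ be a standard Gaussian matrix with $h$ rows. For fixed $z\ne0$, the variable $\xi=|Gz|^2/|z|^2$ is a sum of $h$ squares of independent standard Gaussians. Hence $\mathbb Ee^{t\xi}=(1-2t)^{-h/2}$ for $t<1/2$. Markov's inequality with $t=1/4$ and with $t=-e^{20}$ gives
$$\mathbb P(\xi\ge40h)\le e^{-9h},\qquad \mathbb P(\xi\le e^{-20}h)\le e^{-9h}.$$
Since $2e^{-9h}\,\#S<1$, a multiple $A$ of some realization of $G$ satisfies
$$|z|^2\le|Az|^2\le C|z|^2\qquad\text{for all }z\in S,$$
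with $C=40e^{20}$. Let $M=\ker A$.

Given $x\in M\cap\operatorname{conv}V$, take independent $V$-valued random vectors $X_1,\dots,X_s$ with mean $x$. Their average $Z$ lies in $S$. The vectors $AX_j$ are independent and have mean zero, so
$$|x|^2\le\mathbb E|Z|^2\le\mathbb E|AZ|^2=\frac1{s^2}\sum_{j=1}^s\mathbb E|AX_j|^2\le\frac Cs\le\frac{CL}m.\qquad\square$$

### The upper bound in (i)

Let $B$ be the Euclidean unit ball of $\mathbb R^d$. Let $U\subset B$ be a maximal set with mutual distances greater than $1/2$. The balls of radius $1/4$ about its points are disjoint and lie in $\frac54B$, so $\#U\le5^d$. Maximality gives $B\subset U+\frac12B$, and iterating this inclusion gives $B\subset2\operatorname{conv}U$.

Let $V$ be the set of matrices with one row in $U$ and all other rows zero. Then the unit ball of $\ell_1^b(\ell_2^d)$ lies in $2\operatorname{conv}V$. Apply Lemma 1 with $n=b5^d\ge m$. Since $m\le bd$, we have $D\ge d-\log d\ge d/2$, and hence $\log(en/m)\le D+d\le3D$. We obtain a subspace $M$ of codimension less than $m$ on which
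$$\|x\|_{2,2}^2\le\varepsilon\|x\|_{1,2}^2,\qquad\text{where }\varepsilon=\min\{1,12CD/m\}.$$

Fix $0\ne x\in M$. By Hölder's inequality, the function $\theta\mapsto\log\|x\|_{1/\theta,2}$ is convex on $(0,\infty)$. We have just shown that its chord over $[1/2,1]$ has slope at least $\log(1/\varepsilon)$. The same holds for its chord over $[1/q,1/p]$, because $1/q\ge1/2$ and $1/p\ge1$. Therefore
$$\|x\|_{q,2}\le\varepsilon^{1/p-1/q}\|x\|_{p,2},$$
as required.

### The upper bounds in (ii) and (iii)

Apply the preceding result with $(N,1)$ in place of $(b,d)$. It gives a subspace of $\mathbb R^N$ of codimension less than $m$, independent of the exponents, on which
$$\|x\|_r\lesssim\kappa^{1/r-1/a}\|x\|_a\tag{2}$$
whenever $0<a\le1$ and $a<r\le2$. Inequality (2) also holds trivially whenever $a=r$. So in both (ii) and (iii) we may use it with $a=p$ and with $a=q$.

Since $q\le p$, we have $\|x\|_p\le\|x\|_{p,q}$ and $\|x\|_q\le b^{1/q-1/p}\|x\|_{p,q}$. On this subspace, therefore,
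$$\|x\|_r\lesssim\min\big\{\kappa^{1/r-1/p},\ b^{1/q-1/p}\kappa^{1/r-1/q}\big\}\,\|x\|_{p,q}=\Phi\,\|x\|_{p,q}.$$
This is the upper bound in (1).

## 3. Lower bounds

**Lemma 2.** *Let $k,n,m$ be positive integers with $(n/4)^k\ge9^m$. Every subspace $M\subset(\mathbb R^n)^k$ of codimension less than $m$ contains a vector $v=(v^{(1)},\dots,v^{(k)})$ such that*

- *at least $k$ of its $kn$ coordinates have modulus at least $1/2$;*
- *$\|v^{(i)}\|_q^q\le C_q:=2\cdot3^q/(2^q-1)$ for every $i$ and every $q>0$.*

*Proof.* Let $P\subset\mathbb R^n$ be the set of nonnegative vectors whose $j$th largest coordinate is at most $2^{-j}$ for every $j$. It is compact and has nonempty interior. For each standard basis vector $\delta_l$,
$$\delta_l+P\subset3P.\tag{3}$$
Indeed, the $l$th coordinate of a point of $\delta_l+P$ is at most $3/2$. The $j$th largest of its other coordinates is at most $2^{-j}\le3\cdot2^{-(j+1)}$.

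Put $K=P^k$. For each word $w\in\{1,\dots,n\}^k$, put
$$K_w=(\delta_{w_1},\dots,\delta_{w_k})+K.$$
By (3), $K_w\subset3K$.

The hypothesis implies $m\le kn$, so there is a linear map $A$ from $(\mathbb R^n)^k$ onto $\mathbb R^m$ with $\ker A\subset M$. The $n^k$ sets $AK_w$ are translates of $AK$, which has positive finite volume. They all lie in $3AK$, whose volume is $3^m$ times as large. Hence some point $y$ belongs to $AK_w$ for at least
$$n^k3^{-m}\ge2^kn^{k/2}$$
words $w$.

Fix one such word $w$. Fewer than $2^kn^{k/2}$ words differ from $w$ in fewer than $k/2$ places, as one sees by choosing the places and then the letters. So $y\in AK_{w'}$ for some word $w'$ that differs from $w$ in at least $k/2$ places. Choose $x\in K_w$ and $x'\in K_{w'}$ with $Ax=Ax'=y$, and put $v=x-x'\in M$.

Whenever $w_i\ne w_i'$, the vector $v^{(i)}$ is at least $1/2$ at position $w_i$ and at most $-1/2$ at position $w_i'$. This proves the first assertion. Each $v^{(i)}$ is the difference of two nonnegative vectors in $3P$, so
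$$\|v^{(i)}\|_q^q\le2\sum_{j\ge1}(3\cdot2^{-j})^q=C_q.\qquad\square$$

### The lower bounds in (ii) and (iii)

We prove, more generally, that
$$c_m\big(\ell_p^b(\ell_q^d),\ell_r^N\big)\gtrsim\Phi\qquad\text{for all }0<q\le p\le r<\infty.\tag{4}$$
Let $M$ have codimension less than $m$, and put $L=\log(eN/m)$.

If $L<7$, then $\kappa\simeq m\simeq N$, so $\Phi\simeq b^{1/r-1/p}d^{1/r-1/q}$. By Hölder's inequality, this last quantity is a lower bound for $\|x\|_r/\|x\|_{p,q}$ at every $x\ne0$. Since $M\neq\{0\}$, this proves (4).

If $L\ge7$, put $k=\lceil7m/L\rceil$ and $n=\lfloor N/k\rfloor$. Then $\kappa\le k\le8\kappa$ and $k\le m$, so
$$n\ge\frac N{2k}\ge\frac{e^{L-1}}2\ge4e^{L/2}\qquad\text{and}\qquad(n/4)^k\ge e^{7m/2}\ge9^m.$$
List the $N$ matrix positions row by row, and cut the first $kn$ of them into $k$ consecutive groups of length $n$. The elements of $M$ supported on these positions form a subspace of $(\mathbb R^n)^k$ of codimension less than $m$. Let $v\in M$ be the matrix given by Lemma 2. Then $\|v\|_r\ge k^{1/r}/2$.

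Each row meets at most $d/n+2$ groups, and
$$d/n+2\le t:=2k/b+2\simeq\max\{1,\kappa/b\}.$$
The row sums $\sigma_i=\sum_j|v_{ij}|^q$ therefore satisfy $\sum_i\sigma_i\le C_qk$ and $\max_i\sigma_i\le C_qt$. Since $p\ge q$,
$$\|v\|_{p,q}^p=\sum_i\sigma_i^{p/q}\le(C_qk)(C_qt)^{p/q-1}.$$
Hence
$$\frac{\|v\|_r}{\|v\|_{p,q}}\gtrsim k^{1/r-1/p}\,t^{1/p-1/q}\simeq\Phi.$$
This proves (4).

### The lower bound in (i)

Let $M$ have codimension less than $m$.

Suppose first that $\log(eb/m)\le d$, so that $D\le2d$. Put $s=\lceil m/d\rceil\le b$. The matrices supported on the first $s$ rows form a space of dimension at least $m$, so this space contains a nonzero $x\in M$. By Hölder's inequality,
$$\frac{\|x\|_{q,2}}{\|x\|_{p,2}}\ge s^{1/q-1/p}\gtrsim\min\{1,D/m\}^{1/p-1/q}.$$

Otherwise $\log(eb/m)>d$, so $m<b$ and $D\le2\log(eb/m)$. Restrict to the matrices supported on the first column. The scalar case of (4), with source exponent $p$ and target exponent $q$, gives
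$$c_m\big(\ell_p^b(\ell_2^d),\ell_q^b(\ell_2^d)\big)\ge c_m(\ell_p^b,\ell_q^b)\gtrsim\min\Big\{1,\frac{\log(eb/m)}m\Big\}^{1/p-1/q}\gtrsim\min\{1,D/m\}^{1/p-1/q}.$$

The last assertion of (i) follows on replacing $(b,d)$ by $(N,1)$. This completes the proof of the theorem. $\square$
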